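\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Number of Two-Orbit Polytopes of Ranks 3 and 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The abstract polytopes with two flag orbits are divided into classes $2_I$, of which the chiral class is by far the best known. We compare the sizes of these classes by counting polytopes with at most $N$ flags.

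In rank 3, six of the seven classes, including the chiral class, contain $N^{(1/4+o(1))\log_2N}$ such polyhedra. The remaining class $2_{\{0,2\}}$ contains at least $N^{(2/7-o(1))\log_2N}$. Thus almost all two-orbit polyhedra lie in a single class, and that class is not the chiral one. The number of chiral 4-polytopes is also $N^{(1/4+o(1))\log_2N}$, and again the regular and chiral polytopes are negligible next to the other two-orbit polytopes.

More generally, the number of polyhedra of a given symmetry type with $k$ flag orbits is $N^{(k/8+o(1))\log_2N}$ if and only if the type has no edge stabilizer of order 4. Every other type with $k$ orbits grows faster.

\bigskip\noindent
Key Words: abstract polytope, two-orbit polytope, chiral polytope, symmetry type graph, normal subgroup growth.

\medskip\noindent
MSC Subject Classification (2020): 52B15, 05A16, 05E18, 20E07
\end{abstract}

\section{Introduction}

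A classification of symmetric objects into types raises two questions: which types occur, and how often they occur. For abstract polytopes the first question has received a great deal of attention. This paper is about the second.

The polytopes with one flag orbit are the regular polytopes, treated in McMullen \& Schulte~\cite{MS}. Among those with two flag orbits, the chiral polytopes of Schulte \& Weiss~\cite{SW} have dominated the literature. In rank $n$, however, they form only one of $2^n-1$ classes $2_I$, where $I$ records the ranks $i$ for which $i$-adjacent flags are equivalent. The seven classes in rank 3 were studied by Hubard~\cite{H}. Hubard \& Schulte~\cite{HS} developed the structure theory in all ranks, and showed how strongly the properties of a polytope depend on its class. For existence results on these and more general symmetry types, see Pellicer, Poto\v{c}nik \& Toledo~\cite{PPT}, Moch\'an~\cite{Mo}, Lek\v{s}e~\cite{Le} and Piedade \& Tranchida~\cite{PT}.

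Work on frequency has concentrated on comparing chiral maps with reflexible ones, a question stressed by Conder~\cite{Co}. There is a census up to 3000 edges by Poto\v{c}nik, Spiga \& Verret~\cite{PSV1}, and Chen \& Tang~\cite{CT} treat maps with symmetric or alternating groups. Without a restriction on the group, the problem is one of counting normal subgroups. Mann~\cite{Ma} and Lubotzky~\cite{Lu} showed that a non-abelian free group of finite rank has $N^{\Theta(\log N)}$ normal subgroups of index at most $N$. Schlage-Puchta \& Wolfart~\cite{SPW} found the same type of growth for quasiplatonic surfaces. Estimates of this kind cannot separate one class from another, because all the classes in rank 3 turn out to have this type of growth. What is needed is the constant in the exponent.

Our main result is that \emph{almost all two-orbit polyhedra belong to the class $2_{\{0,2\}}$}. With logarithms to base 2, the number of polyhedra in the class $2_I$ with at most $N$ flags is
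\[
N^{(1/4+o(1))\log N}\ \text{ if } I\neq\{0,2\},\qquad\text{and at least}\qquad N^{(2/7-o(1))\log N}\ \text{ if } I=\{0,2\}
\]
(Theorem~\ref{rank3}). So a typical two-orbit polyhedron is not chiral, and is not even edge-transitive. In rank 4 the constant for chiral polytopes is again $1/4$, and almost all polytopes with at most two flag orbits are neither regular nor chiral (Theorem~\ref{rank4}).

These results come from an estimate for all symmetry types in rank 3 and many in rank 4 (Theorem~\ref{main}). Suppose a type has $k$ flag orbits, of which $e$ are preserved by both $0$-adjacency and $2$-adjacency. Then the number $f(N)$ of polytopes of this type with at most $N$ flags satisfies
\begin{equation}\label{bounds}
k+\frac{e^2}{k+2e+8}-o(1)\ \leq\ \frac{8\log f(N)}{(\log N)^2}\ \leq\ k+e+o(1).
\end{equation}
For $e=0$ the constant in the exponent is therefore exactly $k/8$, which is half the absolute value of the Euler characteristic of the relevant universal group. For $e>0$ this value is exceeded. The excess is caused by the representations of the Klein four-group in characteristic~2.

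The upper bound must allow for arbitrary finite groups. As in~\cite{Ma,Lu}, we count along a normal series. The closest result with an explicit constant is the upper bound $p^{(d-1)m^2/2+o(m^2)}$ of Jaikin-Zapirain~\cite{JZ} for the number of $d$-generator groups of order $p^m$. When some generators are involutions, a single step of the series can offer many more choices than the Euler characteristic predicts. We express this surplus through the orders of the centralizers of the involutions, and show that it cancels over the whole series. The proof uses consequences of the classification of finite simple groups.

Section~\ref{basic} translates the problem into group theory. Section~\ref{lower} constructs the polytopes needed for the lower bound. Section~\ref{upper} proves the upper bound and is independent of Section~\ref{lower}. In Section~\ref{typical} we combine the two and describe the typical polytopes.

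\section{Abstract polytopes}
\label{basic}

We refer to \cite{MS} for abstract polytopes, and to \cite{CRHT,CP} for flag actions and symmetry types. All our polytopes are finite and are counted up to isomorphism. A polytope of rank 3 is a \emph{polyhedron}. Groups act on the right, and $[x,y]=x^{-1}x^y$.

Let
\[
W=W_n:=\langle r_0,\dots,r_{n-1}\mid r_i^2=1,\ (r_ir_j)^2=1\text{ for }|i-j|\geq2\rangle .
\]
A \emph{premaniplex} of rank $n$ is a finite transitive $W$-set. It is drawn as a graph in which $r_i$ gives the edges of color $i$, with a \emph{semi-edge} at each fixed point of $r_i$. It is a \emph{maniplex} if it has no semi-edges or parallel edges. For a subgroup $R$ of finite index, let $\cM(R)$ be the premaniplex of cosets of $R$.

The flags of an $n$-polytope form a maniplex, on which $r_i$ acts by $i$-adjacency, and this maniplex determines the polytope. Call $R$ \emph{polytopal} if $\cM(R)$ arises in this way. The polytope then has $|W:R|$ flags, and its automorphism group is $N_W(R)/R$. Its flag orbits form the premaniplex $\cM(N_W(R))$, called its \emph{symmetry type}. For a proper subset $I$ of $\{0,\dots,n-1\}$, the type $2_I$ has two vertices, which are fixed by $r_i$ if $i\in I$ and interchanged otherwise. The chiral polytopes are those of type $2_\emptyset$.

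Let $X=\cM(H)$ be a premaniplex with $k$ vertices. We write $f_X(N)$ for the number of polytopes of type $X$ with at most $N$ flags. Up to a factor of at most $k$, this is the number of polytopal subgroups $R$ with $N_W(R)=H$ and $|W:R|\leq N$.

Call $X$ \emph{admissible} if it has rank 3, or if it has rank 4 and no semi-edge of color $0$ or $3$. Let $e=e(X)$ be the number of vertices fixed by both $r_0$ and $r_2$. In rank 3, this is the number of orbits of edges whose stabilizer has order 4.

\begin{lemma}\label{kurosh}
If $X=\cM(H)$ is admissible, then $H$ is a free product of $d$ infinite cyclic groups, $t$ groups of order $2$, and $e$ Klein four-groups, where
\[
d+\tfrac12t+\tfrac34e-1=\tfrac14k .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{amalgam}
W_3=\langle r_0,r_2\rangle*\langle r_1\rangle,\qquad
W_4=\langle r_2,r_0\rangle*_{\langle r_0\rangle}\langle r_0,r_3\rangle*_{\langle r_3\rangle}\langle r_3,r_1\rangle ,
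\end{equation}
and both groups have Euler characteristic $-1/4$. By admissibility, $H$ acts on the Bass--Serre tree with trivial edge stabilizers. So it is a free product of a free group and of vertex stabilizers. The factors of order 4 correspond to the vertices of $X$ fixed by $r_0$ and $r_2$. The equation says that $H$ has Euler characteristic $-k/4$.
\end{proof}

To recognize polytopes we use the criterion of Garza-Vargas \& Hubard~\cite{GVH}. A maniplex comes from a polytope if and only if the following holds for all $0\leq i<j\leq n-1$: any two flags joined by a path with colors less than $j$, and by a path with colors greater than $i$, are joined by a path with colors strictly between $i$ and $j$. This gives a version of the quotient criterion \cite[2E17]{MS}. Put $W_*:=\langle r_0,\dots,r_{n-2}\rangle\cong W_{n-1}$.

\begin{lemma}\label{polytopal}
Let $D$ be a polytopal normal subgroup of $W_*$, and let $D^+$ be the kernel of the natural map $W\to(W_*/D)\times\langle r_{n-1}\rangle$. If $R$ has finite index in $W$ and every conjugate of $R$ contains $D$, then $R\cap D^+$ is polytopal.
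\end{lemma}

\begin{proof}
The subgroup $D^+$ is polytopal: its polytope is the \emph{trivial extension} of that of $D$, in which two facets are glued along their whole boundary. Hence its cover $\cM(R\cap D^+)$ is a maniplex. In both maniplexes the stabilizer in $W_*$ of every flag is $D$, so the covering is injective on each $W_*$-orbit.

Let $\Phi$ and $\Psi$ be flags of the cover joined by two paths as in the criterion. Their images are joined by a path with colors between $i$ and $j$. The lift of this path from $\Phi$ ends in a flag with the same image and the same $W_*$-orbit as $\Psi$, so it ends in $\Psi$.
\end{proof}

In particular, for $n=2$ or $3$,
\begin{equation}\label{smallcover}
\text{a normal subgroup of index $m$ in $W_n$ contains a polytopal one of index at most $8m^2$,}
\end{equation}
again normal in $W_n$. For $n=2$ take $D=\langle(r_0r_1)^{2m}\rangle$, and for $n=3$ apply the lemma with this $D$.

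\section{Constructing many polytopes}
\label{lower}

In this section $X=\cM(H)$ is admissible, with $k,d,t,e$ as above, and
\[
\alpha:=\frac18\Big(k+\frac{e^2}{k+2e+8}\Big).
\]
We count submodules of an elementary abelian section of $W$, as is done in \cite{Ma,PSV2}. To reach the constant $\alpha$, we need the quotient modules to have few generators, and the section to start at a subgroup of comparatively small index.

\subsection{Modules}

\begin{lemma}\label{modules}
For each integer $c\geq2$ there are a finite quotient $Q$ of $H$ and a number $\xi\geq c$ with the following property. For every $s\geq1$, the module $(\F_2Q)^s$ has at least $2^{(\alpha-O(1/c))u^2}$ submodules of codimension $u=\lfloor\xi s\rfloor$. The implied constant depends only on $X$.
\end{lemma}

\begin{proof}
Write each Klein four-group in Lemma~\ref{kurosh} as $\langle a,a'\rangle$. Let $H_0$ be the subgroup of $H$ obtained by omitting the generators $a'$. It is a free product of at least two cyclic groups, so it is infinite, and it is residually a finite 2-group. Hence it has a finite 2-quotient $Q_1$ with a central subgroup $\langle\theta\rangle$ of order 2, such that its $t+e$ involutory generators survive in $Q_0:=Q_1/\langle\theta\rangle$. We also write $\theta$ for a preimage in $H_0$.

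Let $P:=(\F_2Q_0)^s$ and $p:=\dim P$. The module $(\F_2Q_1)^s$ is an extension of $P$ by $P$. In a suitable basis it is given by matrices
\[
\begin{pmatrix}\pi(x)&\zeta(x)\\0&\pi(x)\end{pmatrix}\quad(x\in H_0),\qquad\text{with }\pi(\theta)=\zeta(\theta)=1 .
\]
We construct block upper triangular representations of $H_0$ on $M:=P^c$, of dimension $m:=cp$. Put $\pi$ on the diagonal and $\zeta$ immediately above it, and fill in the remaining diagonals one at a time. Each new block must satisfy an inhomogeneous cocycle equation with values in $\End(P)$. This module is free over each finite factor of $H_0$, so
\[
H^2(H_0,\End P)=0,\qquad \dim Z^1(H_0,\End P)=\big(d+\tfrac12(t+e)\big)p^2 .
\]
Thus each of the $\binom{c-1}2$ remaining blocks has $2^{(d+(t+e)/2)p^2}$ choices. The submodules given by the block structure are $M_i=M(\theta-1)^i$.

Next extend the action to $H$. For each Klein four-group, let $a'$ act as $a+\eta$, where $\eta\colon M\to[M,a]$ is any linear map that vanishes on $[M,a]$ and sends each $M_i$ into $M_{i+1}$. Any product of two of the maps $a-1$ and $a'-1$ is zero, so the relations of $\langle a,a'\rangle$ hold. As $P$ is free over $\langle a\rangle$, the induced filtrations of $M/[M,a]$ and $[M,a]$ have $c$ factors of dimension $p/2$. Hence there are $2^{\binom c2p^2/4}$ choices for $\eta$.

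An isomorphism between two of these modules preserves each $M_i$, and there are at most $2^{\binom{c+1}2p^2}$ such linear maps. By the equation in Lemma~\ref{kurosh}, we obtain at least $2^{(k/8-O(1/c))m^2}$ isomorphism classes of $H$-modules. The action of $\theta-1$ shows that each is generated by $s$ elements, and that its fixed vectors lie in the last block, where they form a space of dimension $s$. For each class choose a presentation $M=(\F_2H)^s/\Omega$.

A cocycle $H\to M^*$ can be given arbitrary values on the $d$ generators of infinite order. On each of the $t+2e$ involutory generators $a$ or $a'$, it can be given any value that annihilates $[M,a]$. Therefore
\begin{equation}\label{excess}
\dim\Hom_H(\Omega,\F_2)\geq\dim H^1(H,M^*)\geq(d+\tfrac12t+e-1)m=\tfrac14(k+e)m .
\end{equation}
Put $\tau:=e/(k+e+8)$ and $b:=\lfloor\tau m\rfloor$. By (\ref{excess}), there are at least $2^{b((k+e)m/4-b)}$ submodules $\Omega'\leq\Omega$ such that $\Omega/\Omega'$ is trivial of dimension $b$. Given $\Omega'$, the fixed space of $(\F_2H)^s/\Omega'$ contains $\Omega/\Omega'$ with codimension at most $s$. So $\Omega'$ arises from at most $2^{s(b+s)}$ submodules $\Omega$. Since $s\leq m/c$, the logarithm of the number of distinct $\Omega'$ is at least
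\[
\Big(\frac k8+\tau\Big(\frac{k+e}4-\tau\Big)-O(1/c)\Big)m^2=(\alpha-O(1/c))(1+\tau)^2m^2 .
\]
Each has codimension $\lfloor\xi s\rfloor$, where $\xi:=(1+\tau)c|Q_0|$. Finally, all the quotients $(\F_2H)^s/\Omega'$ are annihilated by the $(c|Q_0|+1)$-th power of the augmentation ideal. So $H$ acts on them through a finite quotient $Q$ that does not depend on $s$.
\end{proof}

Had $M$ been free over the Klein four-groups, the right side of (\ref{excess}) would have been $km/4$. The difference $em/4$ is the source of the second term in $\alpha$.

\subsection{From modules to polytopes}

For a group $K$, let $K^p$ be the subgroup generated by all $p$-th powers.

\begin{lemma}\label{section}
Let $n=3$ or $4$, and let $K$ be a normal subgroup of finite index in $W$. For all large $s$ there are normal subgroups $S_0\leq S$ of $W$ such that
\[
\log|W:S|\leq10s,\qquad S/S_0\cong(\F_2[W/K])^s,\qquad \log|W_*:W_*\cap S_0|=o(s).
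\]
\end{lemma}

\begin{proof}
We may make $K$ smaller. The group $W$ is residually finite and has no nontrivial finite normal subgroup, so each involution has infinitely many conjugates. We may therefore assume that $K\leq[W,W]$, and that the image in $G:=W/K$ of every involution has more than 20 conjugates. Then $K$ is free of rank $\kappa+1$, where $\kappa:=|G|/4$.

By (\ref{amalgam}), the character of $G$ on $K/[K,K]$ is $1$ plus a signed sum of at most five permutation characters, induced from the vertex and edge groups. At an element $x\neq1$, each of these is less than $|G|/20$. So the trace of $x$ has absolute value less than $\kappa+1$, and $x$ does not act as $\pm1$.

Let $p$ be the least prime with $\kappa p^{\kappa+1}\geq9s$, and put
\[
K_1:=[K,K]K^p,\qquad A:=K/K_1,\qquad S:=K_1^2,\qquad Y:=K_1/S .
\]
By Gasch\"utz's theorem on relation modules in coprime characteristic (see \cite{Gr}), $Y\cong\F_2\oplus(\F_2A)^\kappa$ as an $A$-module. Since the ratio of consecutive primes tends to 1, we have $\log|W:S|=(9+o(1))s$.

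The module $S/S^2[S,K_1]$ has a submodule $\Lambda^2Y$ with quotient $Y$. Its $A$-fixed part is a direct summand and is a $G$-module. Over $\overline{\F}_2$, this part contains a space $Y_\chi\otimes Y_{\chi^{-1}}$ of dimension $\kappa^2$ for every pair $\{\chi,\chi^{-1}\}$ of nontrivial characters of $A$, and the sum of these spaces is direct. All but $O(|A|/p)$ of the pairs lie in regular $G$-orbits. They give a free submodule of rank
\[
(1-o(1))\,\frac{\kappa^2|A|}{2|G|}=\Big(\frac18-o(1)\Big)\kappa|A|\ \geq\ s .
\]
A free submodule is a direct summand, and by the Noether--Deuring theorem there is a free summand of rank $s$ over $\F_2$. Projection onto it defines $S_0$, with $S_0\geq S^2[S,K]$.

The group $K_*:=K\cap W_*$ is free of rank at most $\kappa$. Indeed, it is cyclic if $n=3$, and it has rank $1+|W_*:K_*|/4$ with $KW_*\neq W$ if $n=4$. Define $A_*,S_*,Y_*$ from $K_*$ in the same way, with the same $p$. Every character of $A_*$ has multiplicity at most $\kappa$ in $Y_*$, so both $Y_*$ and $(\Lambda^2Y_*)^{A_*}$ have dimension $O(p^\kappa)=o(s)$. Hence $S_*^2[S_*,K_*]$ has index $2^{o(s)}$ in $W_*$, and it lies in $S_0$.
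\end{proof}

\begin{theorem}\label{lowerthm}
If $X$ is admissible, then $\log f_X(N)\geq(\alpha-o(1))(\log N)^2$.
\end{theorem}

\begin{proof}
Fix $c$, and take $Q$ and $\xi$ from Lemma~\ref{modules}. Apply Lemma~\ref{section} to a normal subgroup $K$ of finite index in $W$ that lies in the kernel of $H\to Q$. With $P:=(\F_2[H/K])^s$, we have $S/S_0=\bigoplus Pw$, summed over the cosets $Hw$. For each submodule $\Omega$ of $P$ of codimension $u=\lfloor\xi s\rfloor$, define a normal subgroup $R$ of $H$ by
\[
R/S_0=\Omega\oplus\bigoplus_{Hw\neq H}Pw .
\]
By (\ref{smallcover}), $W_*\cap S_0$ contains a polytopal normal subgroup $D$ of $W_*$ of index $2^{o(s)}$. By Lemma~\ref{polytopal}, $R^+:=R\cap D^+$ is polytopal. It is normal in $H$, and $|R:R^+|=2^{o(s)}$.

If $w\notin H$, then $R^w/S_0$ contains $P$. Hence $RR^w=S$ and $|R:R\cap R^w|=2^u$. For large $s$ it follows that $w$ does not normalize $R^+$. So the polytope has type exactly $X$.

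Each $R^+$ arises from at most $2^{o(s^2)}$ groups $R$, because $R/R^+$ is generated by $o(s)$ elements of a group of order $2^{O(s)}$. We thus have at least $2^{(\alpha-O(1/c)-o(1))u^2}$ polytopes, each with at most $2^{u+11s}$ flags. Take the largest $s$ with $u+11s\leq\log N$. Letting first $N$ and then $c$ tend to infinity gives the result.
\end{proof}

\section{The normal subgroups of a free product}
\label{upper}

Throughout this section, $\Gamma$ is a free product of $d$ infinite cyclic groups and $t$ groups of order 2, with
\[
\mu:=d+\tfrac12t-1>0 .
\]
It has $g:=d+t$ distinguished generators, and the letter $a$ runs over the $t$ involutory ones. Note that $t\leq2\mu+2\leq6\mu$. We shall prove, in Theorem~\ref{upperthm}, that $\Gamma$ has at most $2^{(\mu/2+o(1))\ell^2}$ normal subgroups of index at most $2^\ell$.

We use four known facts. Here $S$ is a non-abelian finite simple group, and $|G|_2$ is the 2-part of the order of $G$.
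\begin{itemize}
\item[(F1)] Both $S$ and its Schur multiplier can be generated by two elements (see \cite[Section 1]{GKKL}). At most two simple groups have a given order \cite{KLST}.
\item[(F2)] For every $S$-module $Y$ over a field, $\dim H^2(S,Y)\leq17.5\dim Y$ \cite[Theorem B]{GKKL}.
\item[(F3)] If $S\neq A_5,A_6$, then $(2|\Out S|_2)^3\leq|S|$. This follows from the bound $|\Out S|<\log|S|$ of \cite{Ko} and the data in \cite{Atlas} for the ten groups $S$ of order less than $4096$.
\item[(F4)] A finite irreducible linear group of degree $D$ in characteristic 2 has a normal subgroup, of index bounded in terms of $D$, whose composition factors are non-abelian or of odd order \cite[Theorem 0.2]{LP}.
\end{itemize}

Fix a large integer $L$. Constants in $O(\cdot)$ depend only on $\Gamma$, while those in $O_L(\cdot)$ may also depend on $L$. The notation $o(\cdot)$ refers to $\ell\to\infty$ with $L$ fixed. We write $\eps$ for any quantity of the form $O(1/L)+o(1)$.

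\subsection{Layers}

Let $\Gamma(c)$ be the intersection of the kernels of all actions of $\Gamma$ on $c$ points. It has finite index. Put $c_0:=2^{L^2}$, and let $c_1$ be the order of the ring $(\mathbb Z/c_0!)[\Gamma/\Gamma(c_0)]$. Call a finite module over this ring \emph{shallow}. Every element of a shallow module generates a submodule of order at most $c_1$. Put $c_2:=\lceil c_1^{\log c_1}\rceil$, and call a $\Gamma$-module \emph{small} if its order is at most $c_2$. Finally, let $K_0:=\Gamma(c_1c_2)$.

A normal subgroup $R$ of index at most $2^\ell$ is generated by $R\cap K_0$ and $O_L(1)$ further elements. So $R\cap K_0$ determines $R$ up to $2^{O_L(\ell)}$ choices, and we may assume that $R\leq K_0$.

Up to isomorphism, there are only finitely many $\Gamma$-modules of each order. Also, distinct non-abelian factors in a chief series have distinct centralizers, whose indices are bounded in terms of the orders of the factors. Hence a chief series of $\Gamma/R$ has
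\begin{equation}\label{few}
\text{$o(\ell)$ non-abelian factors and $o(\ell)$ isomorphism types of abelian factors.}
\end{equation}

\begin{lemma}\label{layers}
There is a series of normal subgroups of $\Gamma$, from a subgroup $R_0\leq K_0$ of index $O_L(1)$ down to $R$, with at most $\eps\ell$ factors. Each factor $M=T/T'$, called a \emph{layer}, is of one of the following kinds.
\begin{itemize}
\item[(a)] \emph{Non-abelian}: a non-abelian chief factor.
\item[(b)] \emph{Thin}: a shallow module of prime power order, generated by one element as a module and by fewer than $L$ elements as a group.
\item[(c)] \emph{Local}: an $\F_p\Gamma$-module with a unique maximal submodule, which is shallow.
\item[(d)] \emph{Derived}: the group $[B,B]$, where $B\leq K_0/T'$ is a normal $p$-subgroup of $\Gamma/T'$ with a shallow central submodule $Z$ such that $B/Z$ is elementary abelian.
\end{itemize}
At most $\ell/L^2$ layers are thin.
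\end{lemma}

\begin{proof}
We build the series from the bottom. Let $Z_0$ be the product of the normal subgroups of $\Gamma/R$ that lie in $K_0/R$ and have order at most $c_0$. It is central in $K_0/R$, and shallow. If $Z_0=K_0/R$, then this group is abelian of bounded exponent with boundedly many generators, and we stop. Otherwise choose $B\leq K_0/R$ minimal among the normal subgroups of $\Gamma/R$ not contained in $Z_0$. Then $|B|>c_0$, and $Z:=B\cap Z_0$ is the unique maximal $\Gamma$-invariant proper subgroup of $B$.

If $B/Z$ is non-abelian, then $B$ is perfect, so $Z$ is a quotient of the Schur multiplier of $B/Z$. By (F1), it is generated by two elements as a module, and $|Z|\leq c_1^2$. Cut $B$ into its $O_L(1)$ chief factors. The abelian ones are local layers.

If $B/Z$ is an elementary abelian $p$-group, then $B$ is nilpotent, and by minimality it is a $p$-group. The module $Y:=B/[B,B]$ has a unique maximal submodule, which is shallow and contains $pY$. Let $j\geq1$ be least with $\dim p^jY/p^{j+1}Y<L$. Cut $B$ into the local layers $p^iY/p^{i+1}Y$ for $i<j$, the thin layer $p^jY$, and the derived layer $[B,B]$, omitting any that are trivial. All but three of these have dimension at least $L$.

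Now factor out $B$ and repeat. There are at most $\ell/L^2$ rounds, and (\ref{few}) gives the bound on the number of layers.
\end{proof}

A derived layer is shallow and has exponent $p$. Refine the local and derived layers into chief factors, and call those of characteristic $p$ the \emph{$p$-factors}. This gives a series
\[
R_0>R_1>\dots>R,\qquad V_i:=R_i/R_{i+1},
\]
in which every $V_i$ is non-abelian, thin, or a $p$-factor. Nontrivial quotients of local or derived layers are layers of the same kind. So $R_0/R_i$ is also divided into layers, the last of which may be truncated.

The \emph{degree} of a simple module is its dimension over its endomorphism field. Let $K$ be the intersection of $R_0$ with the centralizers of all 2-factors of degree at most $L$. By (\ref{few}) and (F4), $\Gamma/K$ has $o(\ell)$ composition factors of order 2. Say that $K$ \emph{covers} $V_i$ if $K\cap R_i$ maps onto $V_i$. Then
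\begin{equation}\label{cover}
\text{the 2-factors not covered by $K$ have total dimension $o(\ell)$.}
\end{equation}

\subsection{Central extensions}
\label{extensions}

Fix $i$, and let $V$ be a simple or thin module for $\Gamma/R_i$. A subgroup $R_{i+1}$ with $V_i\cong V$ is the kernel of an element of $\Hom_\Gamma(R_i,V)$. We estimate this group by descending through the layers of $R_0/R_i$.

If $V$ is small, then $K_0$ centralizes it. If $V$ is not small, then it is simple. In that case we cut each local layer into its simple head, which is again local, and its maximal submodule, which we call a \emph{radical} layer. In both cases, the local, derived and radical layers of characteristic $p$ are called the \emph{$p$-layers}.

\begin{lemma}\label{start}
Let $T$ be the largest term of the series of layers that centralizes $V$. Then $\log|\Hom_\Gamma(T,V)|=O_L(\log|V|)$.
\end{lemma}

\begin{proof}
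If $T=R_0$, then $T$ has $O_L(1)$ generators. Otherwise $V$ is simple, of characteristic $p$ say, and the layer $M$ just above $T$ has $V^M=0$. By the exact sequence
\[
H^1(\Gamma,V)\to\Hom_\Gamma(T,V)\to H^2(\Gamma/T,V),
\]
it suffices to bound the last term. If $M$ is abelian, its order is prime to $p$ and this term is zero.

Suppose $M$ is a power of a simple group $S$. On a nontrivial simple $M$-module, some factor $S$ has no nonzero fixed vector, so restriction to this factor is injective on $H^1$. By (F1) and induction on composition length, $\dim H^1(M,Y)\leq2\dim Y$ for every module $Y$ of any power $M$ of $S$. The Hochschild--Serre sequence for the same factor, together with (F2), gives $\dim H^2(M,Y)\leq22\dim Y$ for nontrivial simple $Y$. By Clifford's theorem, $V$ is a sum of such modules. The Hochschild--Serre sequence for $M$ now gives $\dim H^2(\Gamma/T,V)\leq(2g+22)\dim V$.
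\end{proof}

Let $M=T/T'$ be a layer, where $T$ centralizes $V$. Each $\phi\in\Hom_\Gamma(T',V)$ defines a central extension of $M$ by $V$. Its class in $H^2(M,V)$ is $\Gamma$-invariant, and is zero exactly when $\phi$ extends to a homomorphism $T\to V$. If $M$ is abelian, we have the equivariant alternating map
\[
\gamma(\bar x,\bar y):=\phi([x,y])\qquad(x,y\in T).
\]
If $M$ and $V$ have exponent $p$, we also have the equivariant map $q(\bar x):=\phi(x^p)$.

\begin{lemma}\label{forms}
If $M$ is local with head $U$, then $\gamma$ factors through $U\times U$. If $M$ is thin, derived or radical, then $\gamma=0$. For derived and radical layers, $q=0$ whenever it is defined.
\end{lemma}

\begin{proof}
Suppose $V$ is small, and let $Z$ be a shallow normal subgroup of $\Gamma/T'$. Its preimage in $\Gamma/\ker\phi$ is a product of normal subgroups of order at most $c_1c_2$, so $K_0$ centralizes it. This proves the statements about $\gamma$. For a derived layer, it shows that the preimage $\hat B$ of $B$ is elementary abelian modulo its center. Hence $[\hat B,\hat B]$ has exponent dividing $p$, and $q=0$.

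Suppose $V$ is not small. The local layers are then simple, and the other abelian layers are shallow. If $Z_1,Z_2$ are cyclic submodules of a shallow layer, then $|Z_1\otimes Z_2|\leq c_2$, so there is no nonzero homomorphism $Z_1\otimes Z_2\to V$. Hence $\gamma=0$. Then $q$ is a homomorphism, and it vanishes for the same reason.
\end{proof}

\begin{lemma}\label{crude}
The image of $\Hom_\Gamma(T,V)$ in $\Hom_\Gamma(T',V)$ has index at most $|V|^2$ if $M$ is non-abelian, and at most $|\Hom(M,V)|^{g+2}$ if $M$ is abelian.
\end{lemma}

\begin{proof}
In the first case there are at most $|V|^2$ invariant classes, by (F1). An extension of $\phi$ to $T$ is unique if it exists, and is therefore equivariant.

In the second case either $\gamma=0$, or $M$ is generated by one element $\bar x$ and $\gamma$ is determined by $\gamma(\bar x,\cdot)$. The classes with $\gamma=0$ lie in $\Ext(M,V)$, which has the same order as $\Hom(M,V)$. When the class is zero, the obstruction to an equivariant extension lies in $H^1(\Gamma,\Hom(M,V))$, which has order at most $|\Hom(M,V)|^g$.
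\end{proof}

The main contribution comes from the $p$-layers when $V$ is simple of characteristic $p$. For these we put $m:=\dim M$ and $v:=\dim V$. For odd $p$ we use Baer's device of halving commutators.

\begin{lemma}\label{odd}
If $p$ is odd, $M$ is a $p$-layer, and $T$ centralizes $V$, then
\[
\dim\Hom_\Gamma(T',V)-\dim\Hom_\Gamma(T,V)\leq\dim Z^1(\Gamma,\Hom(M,V))-mv+v .
\]
\end{lemma}

\begin{proof}
The map $q$ is a module homomorphism. It is zero unless $M$ is local, and hence cyclic. So the $\phi$ with $q=0$ form a subspace of codimension at most $v$. For such $\phi$ the central extension has the factor set $\frac12\gamma$. Thus $\phi$ extends to a function $F\colon T\to V$ with
\[
F(xy)=F(x)+F(y)+\tfrac12\gamma(\bar x,\bar y),
\]
and $F$ is unique up to $\Hom(M,V)$. Put $F^z(x):=F(x^{z^{-1}})^z$. Then $z\mapsto F^z-F$ is a cocycle $\Gamma\to\Hom(M,V)$ that depends linearly on $F$. If it is zero, then $F$ is invariant under conjugation by $T$. So $\gamma=0$ and $F\in\Hom_\Gamma(T,V)$.
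\end{proof}

For $p=2$ we must also keep track of the involutions. For each $a$, fix a subspace $J_a$ with $[V,a]\leq J_a\leq C_V(a)$, and put
\[
b_a:=\dim C_V(a)/[V,a],\qquad\rho_a:=\dim J_a/[V,a].
\]
For $T\geq R_i$ centralizing $V$, let $\cH(T)$ be the space of all $\phi\in\Hom_\Gamma(T,V)$ such that, for each $a$,
\begin{equation}\label{condition}
\phi([x,a])\in J_a\quad\text{whenever }x\in K\cap C_\Gamma(V)\text{ and }[x,a]\in R_i .
\end{equation}
Thus $\cH(T)$ is the full preimage of $\cH(R_i)$ under restriction. For a 2-layer $M=T/T'$, let $A_a$ and $I_a$ be the images in $M$ of
\[
\{x\in K\cap T\mid[x,a]\in R_i\}\qquad\text{and}\qquad T\cap\{[x,a]\mid x\in K\},
\]
respectively. Both lie in $C_M(a)$, since $a$ inverts every $[x,a]$. The first is a subspace, but the second need not be. Define
\[
\Delta(M):=(d-1)mv+\sum_a\Big(\tfrac12m(v-b_a)+(m-\log|I_a|)\rho_a+(m-\dim A_a)(b_a-\rho_a)\Big).
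\]

\begin{lemma}\label{even}
Every $2$-layer $M=T/T'$ satisfies $\Delta(M)\geq-\dim\Hom_\Gamma(M,V)$. If $T$ centralizes $V$, then
\[
\dim\cH(T')-\dim\cH(T)\leq\Delta(M)+2v+mv/L .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: linear cocycles.} Let $Y$ be an $m$-dimensional $\Gamma$-module over a field of characteristic 2. For each $a$, let $Y_a'$ and $Y_a''$ be subspaces of dimensions at most $m-\log|I_a|$ and $m-\dim A_a$. We claim that the cocycles $\psi\colon\Gamma\to Y\otimes V$ with
\begin{equation}\label{linear}
\psi_a\in Y_a'\otimes V+Y\otimes[V,a],\qquad\psi_a\in Y_a''\otimes V+Y\otimes J_a
\end{equation}
for all $a$ form a space of dimension at most $\Delta(M)+mv$.

Each generator of infinite order contributes $mv$. For an involution $a$, write $V=V^\circ\oplus V'\oplus V''$, where $V^\circ$ is free over $\langle a\rangle$, the other two summands are trivial, and $J_a=[V,a]\oplus V'$. The three components of $\psi_a$ lie in $C_{Y\otimes V^\circ}(a)$, in $Y_a'\otimes V'$, and in $Y_a''\otimes V''$. Adding dimensions proves the claim.

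Take $Y=M^*$, and let $Y_a',Y_a''$ be the annihilators of $I_a,A_a$. Then every coboundary satisfies (\ref{linear}). This gives the first assertion.

\smallskip
\emph{Step 2: quadratic cocycles.} Every central extension of $M$ by $V$ has a bilinear factor set. So every $\phi\in\cH(T')$ extends to a function $F\colon T\to V$ with
\[
F(xy)=F(x)+F(y)+\beta(\bar x,\bar y)
\]
for some bilinear $\beta$. The extensions of $\phi=0$ are the quadratic maps $M\to V$, which form a space of dimension $\binom{m+1}2v$. We have $q(\bar x)=\beta(\bar x,\bar x)$ and $\gamma(\bar x,\bar y)=\beta(\bar x,\bar y)+\beta(\bar y,\bar x)$.

Put $\psi_z:=F^z+F$. This is a quadratic map on $M$ with polarization $\beta^z+\beta$, and $z\mapsto\psi_z$ is a cocycle. Moreover,
\begin{equation}\label{inner}
\psi_z=\gamma(\cdot,\bar z)\qquad(z\in T),
\end{equation}
and
\begin{equation}\label{local}
\psi_a(A_a)\subseteq J_a,\qquad(\psi_a+q)(I_a)\subseteq[V,a].
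\end{equation}
Equation (\ref{inner}) and the first inclusion follow from $x^z=x[x,z]$ and (\ref{condition}). For the second inclusion, note that $x^a=x^{-1}$ implies $F(x^a)=F(x)+q(\bar x)$.

Let $\cZ$ be the space of all pairs $(\beta,\psi)$ obtained in this way. The linear map $F\mapsto(\beta,\psi)$ has kernel $\cH(T)$, so
\begin{equation}\label{difference}
\dim\cH(T')-\dim\cH(T)=\dim\cZ-\tbinom{m+1}2v .
\end{equation}

\smallskip
\emph{Step 3: few maps $q$.} The bilinear maps with $q=0$ form a space of dimension $\binom m2v$. If $\beta=0$, then $\psi$ takes values in $M^*\otimes V$, and Step 1 applies by (\ref{local}). So (\ref{difference}) is at most $\Delta(M)$ plus the dimension of the space of maps $q$ that occur. By Lemma~\ref{forms}, this settles the derived and radical layers.

Let $M$ be local with head $U$, and let $\E:=\End_\Gamma(U)$ have order $2^f$. The map $\gamma$ lies in $\Hom_\Gamma(U,U^*\otimes V)$. This space has dimension at most $fv$, since $U^*\otimes V$ contains at most $v$ independent copies of $U$. If $\gamma=0$, then $q$ lies in $\Hom_\Gamma(M,V)$, which has dimension at most $v$. If $U$ has degree greater than $L$, then $f\leq m/L$ and we are done.

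\smallskip
\emph{Step 4: a head of degree at most $L$.} Now $K$ centralizes $U$, but there may be many maps $\gamma$. We pass to an associated graded space in which they vanish.

Extend scalars to $\E$, and put $Y:=\Hom_{\F_2}(M,\E)$. Bilinear maps now lie in $Y\otimes Y\otimes V$. Quadratic maps lie in $S^2Y\otimes V$, where pointwise multiplication identifies the symmetric square $S^2Y$ with the space of quadratic functions $M\to\E$. The socle of $Y$ is $U_0\oplus\dots\oplus U_{f-1}$, where $U_j$ consists of the maps $U\to\E$ that are semilinear for the $2^j$-th power map. The $U_j$ are absolutely simple and pairwise non-isomorphic. For $j\geq1$, each function in $U_j$ is the square of a function in $U_{j-1}$.

Put $Y_0:=Y$. Choose $Y_{j+1}$ maximal among the submodules of $Y_j$ that contain $U_{j+1},\dots,U_{f-1}$ and meet $U_j$ trivially. Then $Y_j/Y_{j+1}$ has socle $U_j$, and $Y_f=0$. Give $Y_j/Y_{j+1}$ the weight $j$, and let $\bar Y$ be the associated graded module. The induced filtrations of $Y\otimes Y$ and $S^2Y$ have associated graded modules $\bar Y\otimes\bar Y$ and $S^2\bar Y$. Let $\bar Y^{(2)}\leq S^2\bar Y$ be the space of squares. It is the kernel of polarization, and is a Frobenius twist of $\bar Y$. Its socle is multiplicity-free, so its dual is cyclic. Hence
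\begin{equation}\label{squares}
\dim(\bar Y^{(2)}\otimes V)^\Gamma\leq v .
\end{equation}

Write $\gamma=\sum\gamma_{hj}$ with $\gamma_{hj}\in U_h\otimes U_j\otimes V$. The invariant tensor $\sum_j\gamma_{0j}$ lies in $\Hom_\Gamma(\bigoplus_jU_j^*,U_0\otimes V)$, which has dimension at most $v$. Let $\cZ'\leq\cZ\otimes\E$ be the subspace on which it vanishes.

Suppose $(\beta,\psi)\in\cZ'$ has weight at least $w$; that is, $\beta$ and all the $\psi_z$ do. For $h\geq1$, the function $\sum_j\gamma_{hj}(\cdot,\bar z)$ lies in $S^2U_{h-1}\otimes V$, so it has weight $2h-2$ as a quadratic map. By (\ref{inner}), $\gamma_{hj}=0$ whenever $2h-2<w$. By symmetry, the same holds whenever $2j-2<w$. So $\gamma$ has weight at least $w+2$, and the component of $\beta$ of weight $w$ is symmetric.

Thus $\bar\beta$ is symmetric for every $(\bar\beta,\bar\psi)\in\gr\cZ'$. Its image $\bar q$ in $S^2\bar Y\otimes V$ is invariant and lies in $\bar Y^{(2)}\otimes V$, so (\ref{squares}) applies to it. As before, the $\bar\beta$ with $\bar q=0$ lie in a space of dimension $\binom m2v$. If $\bar\beta=0$, then $\bar\psi$ is a cocycle with values in $\bar Y^{(2)}\otimes V$. It remains to show that these cocycles satisfy conditions of the form (\ref{linear}). Step 1 will then give
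\[
\dim\cZ\leq v+\dim\gr\cZ'\leq2v+\tbinom m2v+\Delta(M)+mv,
\]
which proves the lemma by (\ref{difference}).

For a subspace $A$ of $M$, let $\cN(A)\leq S^2Y$ consist of the functions that vanish on $A$. It is the product of $Y$ and the annihilator of $A$. A basis of $Y$ adapted to both this annihilator and the filtration shows that
\begin{equation}\label{vanish}
\dim\big(\gr\cN(A)\cap\bar Y^{(2)}\big)=m-\dim A .
\end{equation}
With $A=A_a$, the first inclusion in (\ref{local}) now gives the second condition in (\ref{linear}).

For the first condition, let $E$ be the span of $I_a$, and let $E_0$ be the kernel of $E\to U$. Let $\cN\leq S^2Y$ consist of the functions that vanish on $I_a$ and whose polarization vanishes on $E_0\times E$. Since $a$ fixes $E$ pointwise, the polarization of $\psi_a+q$ on $E$ is congruent to $\gamma$ modulo $[V,a]$. By (\ref{local}),
\[
\psi_a+q\in\cN\otimes V+S^2Y\otimes[V,a].
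\]
Since $K$ centralizes $U$ and $[xy,a]=[x,a]^y[y,a]$, the image of $I_a$ in $U$ is a subspace. So $I_a$ meets every coset of $E_0$ in $E$. A function in $\cN$ is linear on $E_0$, and if it vanishes on $E_0$, then it vanishes on $E$. Some coset of $E_0$ contains at least $|I_a|/|E:E_0|$ elements of $I_a$, and every function in $\cN$ vanishes on their differences. Therefore
\[
\dim\cN/\cN(E)\leq\dim E-\log|I_a| .
\]
By (\ref{vanish}), $\gr\cN\cap\bar Y^{(2)}$ has dimension at most $m-\log|I_a|$, as required.
\end{proof}

\subsection{Centralizers of involutions}

We now choose the subspaces $J_a$ along the series of a given $R$. Fix $a$, and define the subgroups
\[
C_i:=\{x\in K\mid[x,a]\in R_i\}.
\]
Let $V_i$ be a 2-factor. The commutators $[x,a]$ with $x\in C_i$ give $|C_i:C_{i+1}|$ distinct elements of $C_{V_i}(a)$. Those for which $x$ centralizes $V_i$ form a subspace $J^\circ$. If $K$ does not cover $V_i$, put $J_{a,i}:=C_{V_i}(a)$. Otherwise $J^\circ$ contains $[V_i,a]$, and we choose
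\[
J^\circ\leq J_{a,i}\leq C_{V_i}(a)\qquad\text{with}\qquad\dim J_{a,i}=\lfloor\log|C_i:C_{i+1}|\rfloor .
\]
In both cases the quotient map $R_i\to V_i$ satisfies (\ref{condition}). Rounding occurs only if $K$ does not centralize $V_i$, and then $\dim V_i>L$. By (\ref{cover}), summing over the 2-factors,
\begin{equation}\label{rounding}
\sum_i\big|\dim J_{a,i}-\log|C_i:C_{i+1}|\big|\leq\eps\ell .
\end{equation}

Let $m_i$ be the sum of $\dim V_j$, and $\sigma_{a,i}$ the sum of $\dim J_{a,j}$, over the 2-factors with $j<i$. Let $3\lambda_i$ be the sum of $\log|V_j|$ over the non-abelian factors with $j<i$.

\begin{lemma}\label{centralizers}
With sums taken over the $2$-layers $M$ of $R_0/R_i$,
\[
\sum_M\log|I_a|\geq\sigma_{a,i}-\eps\ell,\qquad\sum_M(\dim M-\dim A_a)\leq\sigma_{a,i}+\lambda_i+\eps\ell .
\]
\end{lemma}

\begin{proof}
If $M=R_j/R_{j'}$, then $|I_a|=|C_j:C_{j'}|$. So the first inequality follows from (\ref{rounding}).

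For $j<i$, let $A_{j,i}$ be the image of $C_i\cap R_j$ in $V_j$. The second sum equals the sum $s_i$ of the codimensions of the $A_{j,i}$ in the 2-factors $V_j$. Put
\[
\omega_i:=|C_i:C_{i+1}(K\cap R_i)|=\prod_{j<i}|A_{j,i}:A_{j,i+1}| .
\]
If $V_i$ is a 2-factor covered by $K$, then $|C_i:C_{i+1}|=\omega_i\,|V_i:A_{i,i+1}|$. Hence
\[
s_{i+1}-s_i\leq\log|C_i:C_{i+1}| .
\]
For a 2-factor that is not covered, the same holds after adding $\dim V_i$ on the right.

If $V_i$ is not a 2-factor, then $2^{s_{i+1}-s_i}$ divides $\omega_i$. Let $V'$ be the image of $K\cap R_i$ in $V_i$. Sending $x\in C_i$ to the class of $[x,a]$ shows that
\[
\omega_i\leq|H^1(\langle a\rangle,V')| .
\]
This is $1$ if $V_i$ is abelian of odd order, and at most $2^L$ if $V_i$ is thin. So the thin factors contribute at most $\ell/L$ in total.

Finally, let $V_i=S^h$ be non-abelian. We may assume that $V'=V_i$. If $x\in C_i$ centralizes $V_i$, then so does $[x,a]$, and so $x\in C_{i+1}$. Hence $C_{i+1}(K\cap R_i)$ contains the kernel of $C_i\to\Out(S^h)$. It follows that $\omega_i$ divides $|\Out S|^h\,h!$, whose 2-part is at most $(2|\Out S|_2)^h$. By (F3),
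\[
s_{i+1}-s_i\leq\tfrac13\log|V_i| ,
\]
unless $S$ is $A_5$ or $A_6$. For these two groups, each coset of $S$ in $\Aut S$ contains at most two $S$-classes of elements of order at most 2. So $|H^1(\langle a\rangle,S^h)|\leq2^h$, and the same inequality holds. Add these estimates, and use (\ref{cover}) and (\ref{rounding}).
\end{proof}

\subsection{Counting the series}

For a module $V$ of odd characteristic, put $b_a:=\dim C_V(a)-\dim[V,a]$. This agrees with the definition in characteristic 2. Every simple module of dimension $v$ satisfies
\begin{equation}\label{diagonal}
\sum_ab_a^2\leq2\mu v^2+t .
\end{equation}
This is clear for $v=1$. For $v>1$, changing the signs of the operators $a$ allows us to assume that all $b_a\geq0$. Since $V$ is the sum of the spaces $[V,x]$ over the generators $x$, we have $v\leq dv+\frac12\sum_a(v-b_a)$. Hence $\sum_ab_a\leq2\mu v$, and (\ref{diagonal}) follows from $b_a\leq v$.

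\begin{theorem}\label{upperthm}
The group $\Gamma$ has at most $2^{(\mu/2+o(1))\ell^2}$ normal subgroups of index at most $2^\ell$.
\end{theorem}

\begin{proof}
For each $R\leq K_0$, choose a series and subspaces as above. Record the subgroups $R_0$ and $K$, the positions and kinds of the layers, the orders of the $V_i$, and the numbers $b_a$ and $\dim J_{a,i}$ for all factors where they are defined. There are at most $L\,2^{gLv}$ simple $\F_2\Gamma$-modules of dimension $v$ and degree at most $L$, so there are $2^{O_L(\ell)}$ possibilities for $K$. Hence there are $2^{O_L(\ell\log\ell)}$ records.

Fix a record and an initial segment $R_0>\dots>R_i$ that occurs with it. Call the logarithm of the number of possible $R_{i+1}$ the \emph{cost} of step $i$. We bound each cost in terms of the record, and add.

\smallskip
\emph{Non-abelian factors.} If $V_i=S^h$, then $R_{i+1}=R_i\cap C_\Gamma(V_i)$ is determined by a homomorphism $\Gamma\to\Aut(S^h)$. By (F1), the cost is $O(\log\ell\cdot\log|V_i|)$. The total is $o(\ell^2)$.

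\smallskip
\emph{Thin factors.} There are $O_L(1)$ thin modules $V$, and $|\Hom(M,V)|\leq|M|^L$ for every abelian layer $M$. By Lemmas~\ref{start} and~\ref{crude}, the cost is $O(L\ell)+o(\ell)$. The total is at most $\eps\ell^2$.

\smallskip
\emph{Minor terms for a $p$-factor.} The number of simple $\Gamma/R_i$-modules $V$ of a given order is at most
\[
\min\big(2^\ell,2^{g(\log|V|)^2}\big)\leq2^{\sqrt{g\ell}\,\log|V|}.
\]
Fix $V$, start at the subgroup $T$ of Lemma~\ref{start}, and descend to $R_i$. By Lemma~\ref{crude}, the non-abelian and thin layers contribute at most $\eps\ell\log|V|$ to the cost, and the abelian layers of order prime to $p$ contribute nothing. The error terms in Lemmas~\ref{odd} and~\ref{even} also add up to at most $\eps\ell\log|V|$.

We may include the main terms of these two lemmas for the $p$-layers above $T$ as well. Such layers exist only if $V$ is not small, and the main term of each is then at least $-\dim\Hom_\Gamma(M,V)\geq-v$. Altogether the minor terms are at most $\eps\ell\log|V|$, and their sum over all steps is at most $\eps\ell^2$. We omit them from now on.

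\smallskip
\emph{Odd $p$.} Let $n_i$ and $\Theta_{a,i}$ be the sums of $v$ and of $b_a$ over the $p$-factors before $V_i$. The value at $a$ of a cocycle is an arbitrary vector in the $(-1)$-eigenspace of $a$. So by Lemma~\ref{odd}, the cost divided by $\log p$ is at most
\[
\mu n_iv-\tfrac12\sum_a\Theta_{a,i}b_a=\mu n_iv+\tfrac14\sum_a\big(\Theta_{a,i}^2-\Theta_{a,i+1}^2+b_a^2\big).
\]
The differences of squares telescope to a non-positive sum. Let $\ell_p$ be the sum of $\log|V_i|$ over the $p$-factors. By (\ref{diagonal}), their total cost is at most $\frac12\mu\ell_p^2/\log p+O(\ell_p)$.

\smallskip
\emph{The prime $2$.} Each $J_a$ can be chosen in at most $4\cdot2^{\rho_a(b_a-\rho_a)}$ ways, and $R_{i+1}$ is then the kernel of an element of $\cH(R_i)$. By Lemmas~\ref{even} and~\ref{centralizers}, up to minor terms the cost is at most
\[
(d-1)m_iv+\sum_a\Big(\tfrac12m_i(v-b_a)+(m_i-\sigma_{a,i})\rho_a+(\sigma_{a,i}+\lambda_i+\rho_a)(b_a-\rho_a)\Big).
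\]
This time put $\Theta_{a,i}:=m_i-2\sigma_{a,i}-\lambda_i$. At a 2-factor we have
\[
\Theta_{a,i+1}-\Theta_{a,i}=v-2\dim J_a=b_a-2\rho_a .
\]
Expanding the squares shows that the bound on the cost equals
\begin{equation}\label{telescope}
\mu m_iv+\sum_a\Big(\tfrac12\lambda_ib_a+\tfrac14\big(\Theta_{a,i}^2-\Theta_{a,i+1}^2+b_a^2\big)\Big).
\end{equation}
The only other steps that change $\Theta_{a,i}$ are the non-abelian ones. Since $\Theta_{a,i}\geq-m_i-\lambda_i$, such a step satisfies
\[
\tfrac14\big(\Theta_{a,i+1}^2-\Theta_{a,i}^2\big)\leq\tfrac12m_i(\lambda_{i+1}-\lambda_i)+\tfrac14(\lambda_{i+1}^2-\lambda_i^2).
\]
Let $\ell_2$ and $\lambda$ be the final values of $m_i$ and $\lambda_i$. Sum (\ref{telescope}) over the 2-factors, using this inequality, $b_a\leq v$ and (\ref{diagonal}). Since $t\leq6\mu$, the total is at most
\[
\tfrac12\mu\ell_2^2+\tfrac12t\lambda\ell_2+\tfrac14t\lambda^2+O(\ell)\leq\tfrac12\mu(\ell_2+3\lambda)^2+O(\ell).
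\]

Finally, $3\lambda+\sum_p\ell_p\leq\ell$. So the sum of all costs is at most $(\frac12\mu+\eps)\ell^2$. Letting first $\ell$ and then $L$ tend to infinity proves the theorem.
\end{proof}

\section{Typical polytopes}
\label{typical}

We say that \emph{almost all} polytopes in a family have a property if the proportion that have it, among those with at most $N$ flags, tends to 1 as $N\to\infty$. The two preceding sections give the following general estimate.

\begin{theorem}\label{main}
Let $X$ be an admissible premaniplex with $k$ vertices, of which $e$ are fixed by both $r_0$ and $r_2$. Then $f_X(N)$ satisfies $(\ref{bounds})$. In particular,
\[
f_X(N)=N^{(k/8+o(1))\log N}\quad\text{if and only if}\quad e=0 .
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{lowerthm}. By Lemma~\ref{kurosh}, $H$ is a quotient of the free product of $d$ infinite cyclic groups and $t+2e$ groups of order 2. For this free product $\mu=(k+e)/4$, so the upper bound follows from Theorem~\ref{upperthm}.
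\end{proof}

We first apply this to the seven classes of two-orbit polyhedra.

\begin{theorem}\label{rank3}
Among the polyhedra with at most $N$ flags,
\begin{itemize}
\item[(a)] each class $2_I$ with $I\neq\{0,2\}$ has $N^{(1/4+o(1))\log N}$ members;
\item[(b)] the class $2_{\{0,2\}}$ has at least $N^{(2/7-o(1))\log N}$ members;
\item[(c)] the number of regular polyhedra lies between $N^{(3/22-o(1))\log N}$ and $N^{(1/4+o(1))\log N}$.
\end{itemize}
Hence almost all polyhedra with at most two flag orbits belong to the class $2_{\{0,2\}}$. The proportion of exceptions is at most $N^{-(1/28-o(1))\log N}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} with $(k,e)=(2,0)$, $(2,2)$ and $(1,1)$, respectively.
\end{proof}

By \cite[Theorem 3.3]{HS}, a polyhedron in the class $2_{\{0,2\}}$ has one orbit of vertices, one orbit of 2-faces, and two orbits of edges. This is therefore the typical behavior of a two-orbit polyhedron. In particular, the fully transitive two-orbit polyhedra are negligible, although they make up four of the seven classes.

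\begin{theorem}\label{rank4}
For each $I\subseteq\{1,2\}$, the number of $4$-polytopes in the class $2_I$ with at most $N$ flags is $N^{(1/4+o(1))\log N}$. This includes the chiral class. Almost all $4$-polytopes with at most two flag orbits are two-orbit polytopes in a class $2_I$ with $0\in I$ or $3\in I$.
\end{theorem}

\begin{proof}
The types $2_I$ with $I\subseteq\{1,2\}$ are admissible and have $e=0$. This gives the first statement.

Let $W^+$ be the even subgroup of $W_4$, which corresponds to the type $2_\emptyset$. A normal subgroup $R$ of index at most $N$ in $W_4$ is determined by $R\cap W^+$ up to $O(N)$ choices. By Lemma~\ref{kurosh} and Theorem~\ref{upperthm}, there are at most $N^{(1/4+o(1))\log N}$ regular 4-polytopes with at most $N$ flags.

On the other hand, the trivial extension of a polyhedron in the class $2_{\{0,2\}}$ lies in the class $2_{\{0,2,3\}}$. It has twice as many flags as the polyhedron, and determines it. So this class has at least $N^{(2/7-o(1))\log N}$ members with at most $N$ flags.
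\end{proof}

The same preference for large edge stabilizers appears for any number of flag orbits.

\begin{theorem}
For every $k\geq1$, almost all $k$-orbit polyhedra have an edge whose stabilizer is transitive on the four flags containing that edge.
\end{theorem}

\begin{proof}
There are finitely many types with $k$ vertices. By Theorem~\ref{main}, it suffices to find one with $e>0$. Take a path on $k$ vertices with edges colored $1,0,1,0,\dots$, and add semi-edges for all missing colors. Its first vertex is fixed by $r_0$ and $r_2$.
\end{proof}

\subsection*{After-note}

Two questions are left open. First, we have not determined the constant in the exponent when $e>0$, nor shown that it exists as a limit. Our bounds are $3/22$ and $1/4$ for regular polyhedra, and $2/7$ and $1/2$ for the class $2_{\{0,2\}}$. Exact values would seem to require an analogue of (\ref{telescope}) for the Klein four-group.

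Second, our comparison of classes stops at rank 4, because $W_n$ is not virtually free for $n\geq5$. Repeated trivial extension still gives at least $N^{(2/7-o(1))\log N}$ two-orbit $n$-polytopes with at most $N$ flags. Theorem~\ref{upperthm}, applied to the subgroups of index 2 in the free product of $n$ groups of order 2, gives at most $N^{((n-2)/2+o(1))\log N}$. We do not know which classes dominate in these ranks. Theorem~\ref{rank3} suggests asking whether almost all two-orbit $n$-polytopes have reflection deficiency 1 in the sense of \cite{HS}, that is, $|I|=n-1$.

\end{document}
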